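\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newcommand{\Hor}{\mathcal H}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{\bf Static vacuum solutions in mimetic gravity\\ without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study static vacuum solutions of mimetic gravity with no spatial symmetry, asymptotic condition or energy condition. A regular compact horizon forces the mimetic density to vanish for every cosmological constant $\Lambda$, and for $\Lambda=0$ the only non-flat static black hole is the Schwarzschild one. The vanishing of the density extends to circular rotating black holes when $\Lambda\le0$. Without horizons, the only complete solution for $\Lambda>0$ is the Einstein static universe, and for $\Lambda=0$ a complete solution is flat if its lapse is bounded or its space is not $\mathbb R^3$. For $\Lambda<0$ this rigidity fails: the theory contains geodesically complete traversable wormholes, and spherically symmetric ones exist exactly above a critical throat radius.
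\end{abstract}

\section{Introduction}

Mimetic gravity was introduced by Chamseddine and Mukhanov~\cite{CM} as a geometric account of dark matter. The physical metric is built from an auxiliary metric and a scalar field, whose gradient then has unit norm. The field equations acquire one extra term, weighted by a function $\lambda$ that we call the mimetic density. Where $\lambda=0$ the metric obeys Einstein's equations, so new gravitational fields require $\lambda\neq0$.

The static spherical solution with $\lambda\neq0$ was found in Ref.~\cite{DR}. In Ref.~\cite{MS}, Myrzakulov and Sebastiani obtained the static vacuum solutions with spherical, planar and hyperbolic symmetry. In the presence of a cosmological constant they left the curved topologies in implicit form. In Ref.~\cite{SG} these were reduced, for $\Lambda<0$, to a quadrature and interpreted as black holes. In Ref.~\cite{MSVZ} wormholes were constructed by adding a potential for the scalar field. In Ref.~\cite{GAKF} it was shown that the spherical solution with $\Lambda=0$ has naked singularities, and that no static spherical black hole has $\lambda\ne0$. In Ref.~\cite{Sar} asymptotic flatness was excluded by a spherical post-Newtonian analysis. The Schwarzschild and Kerr metrics, as solutions with $\lambda=0$, were recently discussed in Ref.~\cite{ADGGF}.

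To our knowledge, all the known obstructions rest on a symmetry that reduces the problem to ordinary differential equations. They leave open whether a less symmetric configuration could be regular. In this work we remove the symmetry. We prove a no-hair theorem for static black holes of any shape and number, and a mimetic version of the theorem of Lichnerowicz and Anderson~\cite{Lich,And} on complete static vacuum spacetimes. We also determine which of the solutions of Refs.~\cite{MS,SG} with $\Lambda<0$ are complete wormholes.

Section~{\bf II} sets up the field equations and the notion of regularity. Section~{\bf III} treats black holes, first static and then rotating. Section~{\bf IV} deals with solutions without horizon for $\Lambda\geq0$, and Section~{\bf V} with the wormholes that appear for $\Lambda<0$. Section~{\bf VI} contains the conclusions.

\section{Mimetic gravity}

In the Lagrange multiplier formulation~\cite{Gol}, the vacuum equations with a cosmological constant are
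\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}=\lambda\,\partial_\mu\phi\,\partial_\nu\phi\,,\qquad
g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi=\epsilon\,,\qquad
\nabla^\mu(\lambda\,\partial_\mu\phi)=0\,.\label{eom}
\end{equation}
The original theory has $\epsilon=-1$. The imaginary field used in Ref.~\cite{MS} is equivalent to a real field with $\epsilon=+1$, and we allow either fixed sign. Taking the trace gives
\begin{equation}
R=4\Lambda-\epsilon\lambda\,,\qquad
R_{\mu\nu}=\lambda\Big(\partial_\mu\phi\,\partial_\nu\phi-\frac\epsilon2 g_{\mu\nu}\Big)+\Lambda g_{\mu\nu}\,.\label{ricci}
\end{equation}

A solution is static if the metric is static and the gradient of $\phi$ is time independent,
\begin{equation}
ds^2=-N^2dt^2+h\,,\qquad \phi=qt+\psi\,.\label{static}
\end{equation}
Here $q$ is a constant, while the lapse $N$, the Riemannian metric $h$ and the function $\psi$ live on a three-manifold $\Sigma$. We write $D$ and $\Delta$ for the covariant derivative and the Laplacian of $h$. We call the solution {\it regular} if:
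\begin{enumerate}
\item[(i)] $\Sigma$ is connected and orientable, with a compact and possibly empty boundary $\Hor$. Both $h$ and $N$ are smooth up to $\Hor$, and $(\Sigma,h)$ is complete as a metric space.
\item[(ii)] In the interior $\Sigma^\circ$ we have $N>0$, and $\psi$ is smooth, so that there are no caustics.
\item[(iii)] $N=0$ on $\Hor$, the surface $\Hor$ is totally geodesic, and $R$ is bounded near $\Hor$.
\end{enumerate}
Condition (iii) holds when $\Hor$ is the bifurcation surface of a smooth Killing horizon. The horizon may have several components, and no regularity is required of $\psi$ there. An extremal horizon lies at infinite distance and counts as an end of $\Sigma$. Since the slices $t=\text{const}$ are totally geodesic, geodesically complete spacetimes of the form (\ref{static}) satisfy (i) with $\Hor=\emptyset$.

The mixed components of Einstein's tensor vanish for (\ref{static}). Together with the constraint, this gives
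\begin{equation}
\lambda\, q\, D\psi=0\,,\qquad |D\psi|^2=\epsilon+\frac{q^2}{N^2}\,.\label{mixed}
\end{equation}

Suppose first that $q\neq0$, which is always the case for $\epsilon=-1$. On the open set where $\lambda\neq0$ we must have $D\psi=0$, hence $\epsilon=-1$ and $N=|q|$. The spatial equations then say that $h$ has constant curvature $\Lambda$ there, and the $tt$ equation gives $\lambda=2\Lambda$. Thus $\lambda$ takes only the values $0$ and $2\Lambda$. By continuity, either $\lambda\equiv0$, or $\Lambda\ne0$ and the solution is a quotient of the Einstein static universe or of its hyperbolic analogue. These last solutions have constant lapse and no horizon.

Suppose now that $q=0$, so that $\epsilon=+1$. The vector $u=D\psi$ has unit length. Its integral curves are therefore geodesics of $h$, with $\psi$ as arc length, and we call them {\it mimetic lines}. The last equation in (\ref{eom}) becomes $D_i(\lambda Nu^i)=0$. Let $a>0$ be the area element of the surfaces $\psi=\text{const}$, transported along the lines. Then
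\begin{equation}
\lambda\,N a=\text{const}\qquad\text{along each mimetic line.}\label{flux}
\end{equation}
In particular, $\lambda$ has a fixed sign along each line. Note that $a$ is the area spanned by two Jacobi fields of $h$.

\section{Black hole solutions}

Let the solution be regular with $\Hor\neq\emptyset$. If $q\neq0$ we already know that $\lambda\equiv0$, so we take $q=0$. We will show that every mimetic line ends on the horizon.

We use three elementary facts. By completeness, a line can be continued in each direction either indefinitely or until it reaches $\Hor$. A geodesic tangent to $\Hor$ stays in $\Hor$, so a line that reaches $\Hor$ does so transversally. Finally, $|D\psi|=1$ implies that $\psi$ extends continuously to $\Hor$, where it is bounded by compactness.

First, at least one line reaches the horizon. Assume the contrary, so that all lines are complete. Choose points $p_n\in\Sigma^\circ$ converging to $p\in\Hor$, with $u(p_n)$ converging to a unit vector $v$. If $v$ were transverse to $\Hor$, the line through $p_n$ would meet $\Hor$ for large $n$. Hence $v$ is tangent, and the geodesic $\gamma$ with initial velocity $v$ remains in $\Hor$ for all values of its arc length $x$. The lines through $p_n$ converge to $\gamma$ on bounded intervals, so
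\begin{equation}
\psi(\gamma(x))=\psi(p)+x\qquad\text{for all }x\,.
\end{equation}
This is impossible, because $\psi$ is bounded on $\Hor$.

Changing the sign of $\psi$ if necessary, we may assume that some line reaches $\Hor$ in the backward direction. Let $W\subset\Sigma^\circ$ be the set of points whose line has this property. By transversality, $W$ is open. To see that it is closed, let $p_n\in W$ converge to $p\in\Sigma^\circ$. The length of the line from $\Hor$ to $p_n$ is at most $\psi(p_n)-\min_{\Hor}\psi$, and so it is bounded by a constant $C$. If the backward line from $p$ stayed in $\Sigma^\circ$ for a length $C+1$, so would the line from $p_n$ for large $n$. Hence $p\in W$. Since $\Sigma^\circ$ is connected, $W=\Sigma^\circ$.

Now follow any line to the horizon. The lapse tends to zero. The area $a$ stays bounded, since Jacobi fields are bounded on a compact geodesic segment. The density stays bounded by (\ref{ricci}) and (iii). The constant in (\ref{flux}) is therefore zero, and we have proved the following.

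\medskip\noindent{\bf (A)} {\it Every regular static solution with a horizon has $\lambda\equiv0$, for every $\Lambda$ and both signs of $\epsilon$.}\medskip

Let us identify these solutions for $\Lambda=0$. The lapse is now harmonic and vanishes on $\Hor$, so $\Sigma$ is not compact. Reiris~\cite{Rei} proved that an orientable, metrically complete static vacuum solution with non-empty compact boundary $\{N=0\}$ belongs to one of three classes:
\begin{itemize}
\item the Schwarzschild exteriors;
\item the flat Boosts, with $\Sigma=[0,\infty)\times T^2$ and $N$ proportional to the distance from $\Hor$;
\item the Myers/Korotkin--Nicolai class, in which the horizons are spheres, $\Sigma$ is an open solid torus with finitely many balls removed, and the end is of Kasner type with $N\to\infty$.
\end{itemize}
The third class has $\pi_1(\Sigma)=\mathbb Z$ and $H_2(\Sigma)\neq0$. It occurs in General Relativity, but it does not admit a mimetic field, as we now check.

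If $\epsilon=-1$, Eq.~(\ref{mixed}) gives $N\le|q|$, which excludes both the second and the third class. If $\epsilon=+1$ and $q=0$, every loop can be slid along the mimetic lines into $\Hor$, because by transversality the endpoint of a line depends continuously on the starting point. With spherical horizons, $\Sigma$ would then be simply connected. If $\epsilon=+1$ and $q\neq0$, the function $\psi$ has unit gradient in the metric $(1+q^2/N^2)h$. This metric is complete on $\Sigma^\circ$, since $N$ vanishes at least linearly at $\Hor$. The gradient flow then gives $\Sigma^\circ\cong\mathbb R\times S$ for a connected surface $S$. But a connected surface with $H_2\neq0$ is closed and orientable, and its fundamental group is never $\mathbb Z$. Hence:

\medskip\noindent{\bf (B)} {\it For $\Lambda=0$, a regular static solution with a horizon is a Schwarzschild exterior or a flat Boost. The latter requires $\epsilon=+1$.}\medskip

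Both cases occur: take $q=0$ and let $\psi$ be the distance from the horizon.

The argument for (A) also applies in the presence of rotation. Consider a stationary, axisymmetric and circular metric,
\begin{equation}
ds^2=-N^2dt^2+X^2(d\varphi-\omega\,dt)^2+\gamma_{AB}\,dz^Adz^B\,,\qquad\phi=qt+\psi\,,\label{rot}
\end{equation}
where all functions depend only on $z^1$ and $z^2$. We impose (i)--(iii) on $N$, $\psi$ and $h=X^2d\varphi^2+\gamma$, with $\Hor\ne\emptyset$. Let $n$ be the unit normal to the slices. The reflection $(t,\varphi)\to(-t,-\varphi)$ gives $G_{\mu A}n^\mu=0$, and so Eqs.~(\ref{mixed}) are unchanged. For $q=0$ the law (\ref{flux}) is also unchanged, and the proof of (A) applies as it stands. For $q\neq0$ and $\epsilon=+1$, Eqs.~(\ref{mixed}) give $\lambda\equiv0$ directly.

It remains to treat $\epsilon=-1$. Then $N\le|q|$ everywhere, with equality on the open set where $\lambda\neq0$. The slices of (\ref{rot}) are maximal, so their extrinsic curvature $K_{ij}$ satisfies
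\begin{equation}
\Delta N=N\left(K_{ij}K^{ij}+R_{\mu\nu}n^\mu n^\nu\right).
\end{equation}
Where $\lambda=0$, the right side equals $N(K_{ij}K^{ij}-\Lambda)$, which is non-negative for $\Lambda\le0$. Where $\lambda\neq0$, the lapse is locally constant and $\Delta N=0$. Thus $N$ is subharmonic. If $\lambda\neq0$ somewhere, $N$ attains an interior maximum and must be constant, which contradicts $N=0$ on $\Hor$. Therefore:

\medskip\noindent{\bf (C)} {\it Every regular solution of the form (\ref{rot}) with a horizon has $\lambda\equiv0$, provided that $\epsilon=+1$ or $\Lambda\le0$.}\medskip

In the asymptotically flat case with a connected non-extremal horizon, the vacuum uniqueness theorem~\cite{Kerr} then leaves only the Kerr metric.

\section{Solutions without horizon}

We now take a regular static solution with $\Hor=\emptyset$ and $\Lambda\ge0$, and we set aside the Einstein static universe. By Section~II, either $\lambda\equiv0$, or $q=0$ and $\epsilon=+1$. In both cases (\ref{ricci}) reads
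\begin{equation}
\Delta N=\Big(\frac\lambda2-\Lambda\Big)N\,,\qquad
\Ric(h)-\frac{DDN}{N}=\lambda\Big(u\otimes u-\frac h2\Big)+\Lambda h\,,\label{red}
\end{equation}
the terms in $\lambda$ being absent in the first case.

Completeness fixes the sign of the density. Each mimetic line is complete, and along it $\theta=\nabla^\mu\nabla_\mu\phi$ obeys the Raychaudhuri equation
\begin{equation}
\frac{d\theta}{dx}=-\nabla_\mu\nabla_\nu\phi\,\nabla^\mu\nabla^\nu\phi-\frac\lambda2-\Lambda
\le-\frac{\theta^2}{3}-\frac\lambda2\,.
\end{equation}
Here we used that, on the complement of $u$, the Hessian of $\phi$ has three real eigenvalues: $u^iD_iN/N$ and the two principal curvatures of $\psi=\text{const}$. If $\lambda>0$ at one point, then $\lambda>0$ along the whole line. In that case $d\theta/dx<-\theta^2/3$, and $\theta$ diverges at a finite distance in one of the two directions. Hence $\lambda\le0$ everywhere.

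As in the vacuum theory~\cite{And,Rei}, we pass to the conformal metric $\hat h=N^2h$, and we put $f=\log N$ and $\sigma=-\lambda/N^2\ge0$. In three dimensions,
\[
\Ric(\hat h)=\Ric(h)-\frac{DDN}{N}-\frac{\Delta N}{N}\,h+2\,df\otimes df\,,\qquad
\hat\Delta f=\frac{\Delta N}{N^3}\,,
\]
so Eqs.~(\ref{red}) become
\begin{equation}
\Ric(\hat h)=2\,df\otimes df+|\lambda|\,(h-u\otimes u)+2\Lambda h\,,\qquad
\hat\Delta f=-\frac\sigma2-\frac{\Lambda}{N^2}\,.\label{conf}
\end{equation}
The sign forced by completeness is exactly the one that makes $\Ric(\hat h)$ non-negative.

We do not yet know that $\hat h$ is complete, and we adapt an argument familiar from minimal surface theory~\cite{FC}. If $\Sigma$ is not compact, a limit of minimizing segments from a fixed point gives a minimizing $\hat h$-geodesic that leaves every compact set. Let $y\in[0,\ell)$ be its $\hat h$-arc length. If $\hat h$ is incomplete, the geodesic can be chosen with $\ell<\infty$. Its $h$-length $\int e^{-f}dy$ is infinite in any case, because $h$ is complete. The second variation of length, together with (\ref{conf}), gives
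\begin{equation}
\int\left[\Big(\frac{df}{dy}\Big)^2+\Lambda e^{-2f}\right]\chi^2\,dy\le\int\Big(\frac{d\chi}{dy}\Big)^2dy\label{second}
\end{equation}
for every Lipschitz function $\chi$ that vanishes at $y=0$ and near $y=\ell$.

Consider $\Lambda>0$. Then $\Delta N<0$, so $\Sigma$ is not compact. Put $\chi=e^{f/2}\zeta$, and denote by a prime the derivative with respect to $x=\int e^{-f}dy\in[0,\infty)$. Inequality (\ref{second}) becomes
\begin{equation}
\Lambda\int\zeta^2dx\le\int\Big(\zeta'^2+f'\zeta\zeta'-\frac34f'^2\zeta^2\Big)dx\le\frac43\int\zeta'^2dx\,.
\end{equation}
This fails when $\zeta$ is one arch of a sufficiently long sine wave. Hence:

\medskip\noindent{\bf (D)} {\it For $\Lambda>0$, the only regular static solutions without horizon are the Einstein static universe and its quotients, with $\epsilon=-1$.}\medskip

From now on $\Lambda=0$. Anderson proved that a complete static vacuum solution with $N>0$ is flat and has constant lapse (Theorem~3.2 of Ref.~\cite{And}). It is therefore enough to exclude $\lambda\not\equiv0$. In that case $\Sigma$ is not compact, since $\psi$ has no critical points.

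We first show that $\hat h$ is complete. Otherwise $\ell<\infty$, and we set $z=\ell-y$. In (\ref{second}) take $\chi=\sqrt z$ for $\delta\le z\le\ell/2$, and let $\chi$ fall linearly to zero at $z=\delta/2$ and at $z=\ell$. With $L=\log(\ell/2\delta)$, this choice and the Cauchy--Schwarz inequality give
\begin{equation}
\int_\delta^{\ell/2}\Big(\frac{df}{dz}\Big)^2z\,dz\le\frac L4+3\,,\qquad
\big|f|_{z=\delta}-f|_{z=\ell/2}\big|\le\sqrt{L\Big(\frac L4+3\Big)}\le\frac L2+3\,.
\end{equation}
Thus $e^{-f}=O(z^{-1/2})$ and the geodesic has finite $h$-length, a contradiction.

We can now use a theorem of Liu~\cite{Liu}: a complete non-compact three-manifold with non-negative Ricci curvature is either diffeomorphic to $\mathbb R^3$, or its universal cover is a Riemannian product of a line and a surface. In the product case, $\Ric(\hat h)$ vanishes along the line. By (\ref{conf}), $f$ is constant in that direction, and $u$ points along it wherever $\lambda\neq0$. On the surface, the Ricci tensor is a multiple of the metric, and by (\ref{conf}) it equals $2\,df\otimes df+|\lambda|h$. Since $df\otimes df$ has rank at most one, $df=0$. Then $\sigma=-2\hat\Delta f=0$, contrary to our assumption.

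There remains $\Sigma\cong\mathbb R^3$, where we assume that $N$ is bounded above. For the rest of this section, balls, volumes and derivatives refer to $\hat h$, and $c$, $C$ are positive constants that may change from line to line. Let $B_\rho$ be the ball of radius $\rho$ about a point $o$, let $V(\rho)$ be its volume, and set $m(\rho)=\int_{B_\rho}\sigma$.

Take a compact disc in a surface $\psi=\text{const}$ on which $\lambda<0$, and consider the tube of lines through it. The measure $\sigma\,dV$ equals $|\lambda|N$ times the volume element of $h$. By (\ref{flux}), a portion of the tube of $h$-length $x$ therefore carries an integral of $\sigma$ equal to $\nu x$, where $\nu>0$ is the flux through the disc. This portion lies in a ball of radius $C+x\sup N$. Hence
\begin{equation}
m(\rho)\ge c\,\rho\qquad\text{for large }\rho\,.\label{mass}
\end{equation}

We show that (\ref{mass}) is incompatible with (\ref{conf}). Let $P(\cdot,\tau)$ be the heat kernel with pole $o$, and let $w=\log P$. It has total integral at most one. On a complete three-manifold with non-negative Ricci curvature, the estimates of Li and Yau~\cite{LY} show that $P$ tends to zero at spatial infinity and that
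\begin{equation}
P\le\frac{C}{V(\sqrt\tau)}\ \text{ everywhere},\qquad
P\ge\frac{c_1}{V(\sqrt\tau)}\ \text{ on }B_{\sqrt\tau}\,,\qquad
\hat\Delta w+\frac{3}{2\tau}\ge0\,.\label{LY}
\end{equation}
Since $\partial_\tau w=\hat\Delta w+|\nabla w|^2$, the last inequality implies that $\tau^{3/2}P$ is non-decreasing in $\tau$. It also says that $Q=\tau^2P\,(\hat\Delta w+3/(2\tau))$ is non-negative. Bochner's formula gives the standard identity behind these estimates (see also Ref.~\cite{Ni}), and (\ref{conf}) bounds it from below:
\begin{equation}
(\partial_\tau-\hat\Delta)Q=2\tau^2P\left(\Big|\nabla\nabla w+\frac{\hat h}{2\tau}\Big|^2+\Ric(\nabla w,\nabla w)\right)
\ge4\tau^2\,\frac{(\nabla f\cdot\nabla P)^2}{P}\,.\label{Q}
\end{equation}

A non-negative supersolution of the heat equation dominates the Duhamel integral of its source. This follows from the maximum principle on an exhaustion by compact domains, and needs no growth condition. For $T/4\le\tau\le T/2$, the monotonicity of $\tau^{3/2}P$ gives $P(\cdot,T-\tau)\ge3^{-3/2}P(\cdot,\tau)$. Therefore
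\begin{equation}
Q(o,T)\ge c\,T^2\int_{T/4}^{T/2}d\tau\int_\Sigma(\nabla f\cdot\nabla P)^2\,.\label{duh}
\end{equation}
To estimate the inner integral, put $\eta=c_1/(2V(\sqrt\tau))$. The function $(P-\eta)_+$ has compact support, it is at least $\eta$ on $B_{\sqrt\tau}$, and the set $\{P>\eta\}$ has volume at most $1/\eta$. Testing $\hat\Delta f=-\sigma/2$ against it, we obtain
\begin{equation}
\frac\eta2\,m(\sqrt\tau)\le\frac12\int_\Sigma\sigma\,(P-\eta)_+=\int_{\{P>\eta\}}\nabla f\cdot\nabla P
\le\eta^{-1/2}\Big(\int_\Sigma(\nabla f\cdot\nabla P)^2\Big)^{1/2}.
\end{equation}
With (\ref{mass}), (\ref{duh}) and the upper bound in (\ref{LY}), this yields, for large $T$,
\begin{equation}
Q(o,T)\ge\frac{c\,T^4}{V(\sqrt T)^3}\ge c\,T^4P(o,T)^3\,.
\end{equation}
On the other hand, let $Z(T)=T^{3/2}P(o,T)$. From $\hat\Delta w\le\partial_\tau w$ we get $Q(o,T)\le T^{1/2}\,dZ/dT$. The two bounds combine to give
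\begin{equation}
T\,\frac{dZ}{dT}\ge c\,Z^3\,,\qquad\text{that is,}\qquad\frac{d\,Z^{-2}}{d\log T}\le-2c\,.
\end{equation}
The positive quantity $Z^{-2}$ would then become negative. This contradiction completes the proof of the following statement.

\medskip\noindent{\bf (E)} {\it For $\Lambda=0$, a regular static solution without horizon is flat and has $\lambda\equiv0$, provided that $N$ is bounded or $\Sigma$ is not diffeomorphic to $\mathbb R^3$.}\medskip

The proviso is needed only for $q=0$. In that case the mimetic lines give $\Sigma\cong\mathbb R\times S$, where $S$ is a surface $\psi=\text{const}$. The proviso therefore holds whenever $S$ is closed, as for the sphere, the torus and the compact hyperbolic surfaces of Ref.~\cite{MS}. By (A) and (E), no static deformation of those solutions with $\lambda\not\equiv0$ and closed surfaces $\psi=\text{const}$ is regular, however large or asymmetric it is.

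\section{Solutions with negative cosmological constant}

For $\Lambda<0$ the last term of $\Ric(\hat h)$ in (\ref{conf}) is negative, and regular solutions with a spacelike field and $\lambda\neq0$ do exist. We choose units with $\Lambda=-3$ and write the ansatz of Ref.~\cite{MS} in terms of proper distance,
\begin{equation}
ds^2=-N(x)^2dt^2+dx^2+r(x)^2d\Omega_k^2\,,\qquad\phi=x\,,\label{ansatz}
\end{equation}
where $d\Omega_k^2$ is a complete two-metric of constant curvature $k=0,\pm1$. The $tt$, angular and $xx$ equations are equivalent to
\begin{equation}
2rr''+r'^2=k+3r^2\,,\qquad rN''+r'N'+(r''-3r)N=0\,,\qquad\lambda=\frac{2(r'N'-r''N)}{rN}\,.\label{odes}
\end{equation}
The second equation is the linearization of the first. Its solutions are thus obtained by differentiating $r$ with respect to its integration constants. One of them is $r'$, so $\lambda Nr^2$ is a constant Wronskian, in agreement with (\ref{flux}).

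We look for solutions with a throat, that is, with $r(0)=r_0>0$, $r'(0)=0$ and $r''(0)=(k+3r_0^2)/(2r_0)>0$. Then $r$ is even in $x$ and obeys
\begin{equation}
r'^2=k-\frac Mr+r^2\,,\qquad M=r_0(k+r_0^2)\,,
\end{equation}
so that it grows like $e^{|x|}$ at both ends. With $\kappa=k/r_0^2>-3$,
\begin{equation}
|x|=\int_1^{r/r_0}\frac{\sqrt z\,dz}{\sqrt{(z-1)(z^2+z+1+\kappa)}}\,.\label{xr}
\end{equation}
If $N(0)=0$, then $N\propto r'$ and we recover the vacuum black hole. Otherwise we can rescale $t$ so that $N=r_0\,\partial r/\partial r_0+\beta r'$ for a constant $\beta$. This function is smooth across the throat. Differentiating (\ref{xr}) at fixed $x$, we find
\begin{equation}
N=r-|r'|\,F(r/r_0)+\beta r'\,,\qquad\lambda=-\frac{r_0(k+3r_0^2)}{r^2N}\,,\label{sol}
\end{equation}
where
\begin{equation}
F(\xi)=\kappa\int_1^\xi\frac{\sqrt z\,dz}{\sqrt{z-1}\,(z^2+z+1+\kappa)^{3/2}}\,.
\end{equation}
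On each side of the throat this agrees with the quadrature of Ref.~\cite{SG}. The surface $r=r_0$, interpreted there as a horizon, has $N=r_0\neq0$, and the static region continues through it.

To see when the continuation is complete, put $b=1-F(\infty)$. For $x>0$ we have
\begin{equation}
\Big(\frac{N}{r'}\Big)'=-\frac{r_0(k+3r_0^2)}{2rr'^2}<0\,,\label{mono}
\end{equation}
so $N/r'$ decreases from $+\infty$ to $b+\beta$. The side $x<0$ is obtained by reversing the sign of $\beta$. There are three possibilities.

If $|\beta|>b$, the lapse vanishes at a finite distance. There $\lambda$ diverges, and the solution has a naked singularity.

If $|\beta|=b$, integrating (\ref{mono}) from infinity gives $N=O(r^{-2})$ at one end. Radial null geodesics reach that end within a finite affine length $\int N\,dx$.

If $|\beta|<b$, the lapse is positive and $N/r\to b\pm\beta>0$ as $x\to\pm\infty$. The curvature is bounded by (\ref{odes}), and both ends are asymptotically locally anti-de Sitter. Along any geodesic the energy $E=N^2\dot t$ is conserved, and the squared spatial speed is $E^2/N^2$ plus a constant. Since $\inf N>0$ and $h$ is complete, the spacetime is geodesically complete. Light passes from one end to the other in the finite time $\int dx/N$, so the wormhole is traversable.

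Complete wormholes therefore exist precisely when $F(\infty)<1$. This always holds for $k=0,-1$, where $F\le0$. For example, $k=0$ gives
\begin{equation}
r=r_0\cosh^{2/3}(3x/2)\,,\qquad N=r\,\big[1+\beta\tanh(3x/2)\big]\,,\qquad|\beta|<1\,.
\end{equation}
For $k=1$ we substitute $v^2=z^2+z+1$ and obtain
\begin{equation}
F(\infty)=\kappa\int_{\sqrt3}^\infty\frac{J(v)\,dv}{(v^2+\kappa)^{3/2}}\,,\qquad J=\frac{2v}{2z+1}\sqrt{\frac{z}{z-1}}\,.
\end{equation}
Since $4v^2=(2z+1)^2+3$, we have $J>1$, and $J-1\sim1/(2v)$ for large $v$. Using $\kappa\int_0^\infty(v^2+\kappa)^{-3/2}dv=1$, we can write
\begin{equation}
\frac{(3+\kappa)^{3/2}}{\kappa}\,\big[F(\infty)-1\big]=\int_{\sqrt3}^\infty(J-1)\,Y\,dv-\int_0^{\sqrt3}Y\,dv\,,\qquad
Y=\Big(\frac{3+\kappa}{v^2+\kappa}\Big)^{3/2}.\label{crit}
\end{equation}
The weight $Y$ increases with $\kappa$ for $v>\sqrt3$ and decreases for $v<\sqrt3$. Hence (\ref{crit}) is strictly increasing in $\kappa$. It is negative for small $\kappa$, because $F(\infty)\to0$. It tends to $+\infty$ as $\kappa\to\infty$, because $Y\to1$ and $\int(J-1)\,dv$ diverges. Thus $F(\infty)=1$ has exactly one positive root $\kappa_c$. Restoring units, we conclude:

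\medskip\noindent{\bf (F)} {\it For $\Lambda<0$, the geodesically complete solutions of the form (\ref{ansatz}) with a throat are given by (\ref{sol}) with $|\beta|<1-F(\infty)$. They exist for every throat radius allowed by $k+|\Lambda|r_0^2>0$ when $k=0,-1$. For $k=1$ they exist if and only if $r_0>\sqrt{3/(|\Lambda|\kappa_c)}$.}\medskip

Regularity does not force spherical symmetry. Given a metric $h$ of scalar curvature $2\Lambda$, the remaining static equations are
\begin{equation}
N\,\Ric(h)-DDN+(\Delta N)\,h=\lambda N\,u\otimes u\,,
\end{equation}
which are linear in the pair $(N,\lambda N)$. Take $k=1$, and let $\vartheta$ be the polar angle. In an orthonormal frame, the Hessian of $r\cos\vartheta$ is diagonal, with radial entry $r''\cos\vartheta$ and angular entries $(r'^2-1)\cos\vartheta/r$. The corresponding entries of $\Ric(h)$ are $-2r''/r$ and $(1-r'^2)/r^2-r''/r$. It follows that
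\begin{equation}
N\to N+\alpha\,r\cos\vartheta\,,\qquad\lambda N\to\lambda N-\frac{3M\alpha\cos\vartheta}{r^2}
\end{equation}
maps solutions to solutions. This is a static counterpart of the dipole in the dust metrics of Szekeres~\cite{Sze}. For the wormholes in (F), $N/r$ has a positive lower bound, so small values of $\alpha$ give complete wormholes whose lapse is not spherically symmetric.

\section{Conclusions}

The pathologies of the known static solutions of mimetic gravity with $\Lambda=0$ are not caused by their symmetry. The flux of the mimetic field is conserved along geodesics. In the presence of a regular compact horizon all these geodesics end on it, and the density must vanish. For $\Lambda=0$ the Schwarzschild metric is then the only non-flat static black hole. This holds with no condition at infinity, which is not true in General Relativity. In the absence of horizons, completeness makes the density of a spacelike field non-positive, and this leads to rigidity for $\Lambda\ge0$. A negative cosmological constant evades the obstruction, and the theory then supports traversable wormholes without any potential or additional matter.

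Two cases are not decided by our arguments. One is a horizonless solution on $\mathbb R^3$ with $\Lambda=0$, a time-independent spacelike field and an unbounded lapse. The other is a rotating black hole with a timelike field and $\Lambda>0$. We have not studied the stability of the wormholes.

\end{document}
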